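\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\U}{\mathbf U}
\newcommand{\hU}{\widehat{\mathbf U}}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\B}{\mathbf B}
\newcommand{\tB}{\widetilde{\mathbf B}}
\newcommand{\K}{\mathbf K}
\newcommand{\hK}{\widehat{\mathbf K}}
\newcommand{\tK}{\widetilde{\mathbf K}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bR}{\mathbf R}
\newcommand{\bv}{\mathbf v}
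\newcommand{\bw}{\mathbf w}
\newcommand{\cz}{\mathcal Z}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\mcr}{\mathcal R}
\newcommand{\cs}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Double canonical bases via stalks and a twisted trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Pan proved that Berenstein--Greenstein's double canonical basis of a quantum group of type ADE equals Qin's dual canonical basis, and hence is positive and invariant under the braid group. We give a short proof of their theorem. The two bases are compared through the stalks of IC sheaves on varieties of $\Z/2$-graded complexes. Braid group invariance follows from the uniqueness of a twisted trace, whose bilinear form makes the basis almost orthonormal.
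\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

After Ringel's Hall algebra realization \cite{Rin90} of the half quantum group $\U^+$, Lusztig \cite{Lus90} and Kashiwara \cite{Ka91} constructed its canonical basis. The dual of this basis has been extended to the Drinfeld double $\tU$ in two ways. Qin \cite{Qin}, building on \cite{HL15,Br13}, realized $\tU$ in type ADE through perverse sheaves on cyclic quiver varieties. This gives the \emph{dual canonical basis}, which has positive structure constants. Berenstein and Greenstein \cite{BG17} defined the \emph{double canonical basis} by applying Lusztig's Lemma twice, first in a Heisenberg algebra and then in the double. They conjectured that it is invariant under the braid group. The main theorem of Lu and Pan \cite{LP} joins the two constructions.

\begin{thmA}[Theorems \ref{thm:coincide} and \ref{thm:braid}]
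In type ADE, the positive and the negative double canonical bases of $\tU$ both equal the dual canonical basis. This basis is invariant under Lusztig's braid group action, and its structure constants belong to $\N[v^{\frac12},v^{-\frac12}]$.
\end{thmA}

The proof in \cite{LP} uses Nakajima's torus action on smooth cyclic quiver varieties. It identifies the fixed loci with graded quiver varieties, applies the Bia{\l}ynicki-Birula decomposition, and realizes both Heisenberg algebras as Grothendieck rings. Braid group invariance is imported from \cite{LP25,LP26}, where it rests on reflection functors, Fourier transforms and a comparison of sheaves with $\imath$Hall algebras. Chen, Lu, Pan, Ruan and Wang \cite{CLPRW} prove the coincidence and the invariance in all finite types for a basis defined through $\imath$Hopf algebras, using an analysis of relative braid symmetries. For the link with perverse sheaves, and so for positivity, they rely on the work of Lu and Pan.

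In this paper we prove Theorem A without these tools. For the coincidence, we regard Qin's varieties as varieties of $\Z/2$-graded complexes and use the basis of stalk functionals. This basis is graded by the ranks of the two differentials, and the grading is forced to agree with the triangular decompositions. So the stalk at a complex with zero differentials is a normally ordered product (Proposition \ref{prop:key}). These products are the leading terms of both bases, and bar-invariance finishes the proof.

For the invariance, we use the bilinear form on $\tU$ that the normally ordered products inherit from $\U^+\otimes\U^-$. It comes from a twisted trace, which is unique and therefore braid invariant. The basis is almost orthonormal, so the braid group permutes it up to sign, and positivity removes the sign.

We quote the constructions of the two bases, the description of Qin's varieties in \cite{Sch19,SS16}, standard facts on $\U^+$, and the contraction principle \cite{Bra03}. Positivity comes from Qin's construction, as in \cite{LP}. No result of \cite{LP,LP25,LP26,CLPRW} is used, but several ideas are borrowed. Restriction to the locus where one differential vanishes is from \cite{LP}, and a one-step description of the double canonical basis like \eqref{eq:onestep} is in \cite[Theorems B and D]{CLPRW}. Stalk functionals are Nakajima's standard modules \cite{Na04}. Recognizing a basis by almost orthonormality goes back to \cite{Ka91} and \cite[14.2.3]{Lus93}. Twisted traces of the kind used here occur in Schur quantization \cite{GT24,Ga26}, where quantum $\mathfrak{sl}_2$ is one of the examples.

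Section \ref{sec:QG} fixes notation for quantum groups, and Section \ref{sec:QV} recalls Qin's realization. The coincidence of the bases is proved in Section \ref{sec:double}, and braid group invariance in Section \ref{sec:braid}.

\section{Quantum groups}\label{sec:QG}

\subsection{The Drinfeld double}

Let $(c_{ij})_{i,j\in\I}$ be a simply-laced Cartan matrix of finite type. The root lattice $\Z^\I$ carries the form $(\alpha_i,\alpha_j)=c_{ij}$ and the simple reflections $s_i$. Put $\cz=\Z[v^{\frac12},v^{-\frac12}]$. The $\Q(v^{\frac12})$-algebra $\hU$ has generators $E_i,F_i$ and commuting generators $K_i,K_i'$, subject to the quantum Serre relations and
\begin{gather*}
[E_i,F_j]=\delta_{ij}(v^{-1}-v)(K_i-K_i'),\\
K_iE_j=v^{c_{ij}}E_jK_i,\qquad K_iF_j=v^{-c_{ij}}F_jK_i,\\
K_i'E_j=v^{-c_{ij}}E_jK_i',\qquad K_i'F_j=v^{c_{ij}}F_jK_i'.
\end{gather*}
Inverting the $K_i$ and $K_i'$ gives $\tU$. The $E_i$ generate $\U^+$ and the $F_i$ generate $\U^-$. Let $\K^+=\{K_\alpha\mid\alpha\in\N^\I\}$ and $\K^-=\{K'_\beta\mid\beta\in\N^\I\}$ be the monoids generated by the $K_i$ and by the $K_i'$. Put $\hK=\K^+\K^-$, and let $\tK$ be the group it generates.

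We grade $\hU$ and $\tU$ by
\[
\deg E_i=(\alpha_i,0),\qquad \deg F_i=(0,\alpha_i),\qquad \deg K_i=\deg K_i'=(\alpha_i,\alpha_i).
\]
An element $u$ of degree $(a,b)$ has weight $|u|=a-b$. For $k=K_\alpha K'_\beta$ set
\[
k\diamond u=v^{-\frac12(\alpha-\beta,|u|)}ku=v^{\frac12(\alpha-\beta,|u|)}uk .
\]
This is an action of $\tK$, and for $k'=K_{\alpha'}K'_{\beta'}$ we have
\begin{equation}\label{eq:diamond}
(k\diamond u)(k'\diamond u')=v^{\frac12(\alpha-\beta,|u'|)-\frac12(\alpha'-\beta',|u|)}\,kk'\diamond(uu').
\end{equation}
The bar-involution is the anti-automorphism that fixes the generators and inverts $v^{\frac12}$. The Chevalley involution $\omega$ is the automorphism $E_i\leftrightarrow F_i$, $K_i\leftrightarrow K_i'$. They satisfy $\ov{k\diamond u}=k\diamond\ov u$ and $\omega(k\diamond u)=\omega(k)\diamond\omega(u)$.

The braid group acts on $\tU$ through the following lifts $T_i$ of Lusztig's automorphisms $T''_{i,1}$; see \cite{Lus93,BG17}:
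\begin{gather*}
T_i(K_\alpha K'_\beta)=K_{s_i\alpha}K'_{s_i\beta},\qquad T_i(E_i)=K_i'^{-1}\diamond F_i,\qquad T_i(F_j)=\omega T_i(E_j),\\
T_i(E_j)=E_j\ \text{ if }c_{ij}=0,\qquad
T_i(E_j)=\frac{v^{\frac12}E_iE_j-v^{-\frac12}E_jE_i}{v-v^{-1}}\ \text{ if }c_{ij}=-1 .
\end{gather*}
One sees on generators that $T_i$ commutes with $\omega$ and the bar-involution, and that it sends degree $(a,b)$ to degree $(s_ia,s_ib)$. Hence $T_i(k\diamond u)=T_i(k)\diamond T_i(u)$.

\subsection{Dual canonical bases of $\U^\pm$}

Identify $\U^+$ with Lusztig's algebra $\mathbf f$ by $E_i=v^{\frac12}(1-v^{-2})\theta_i$. Let $\{b^*\}$ be dual to the canonical basis under Lusztig's form $(\cdot,\cdot)_L$, where $(\theta_i,\theta_i)_L=(1-v^{-2})^{-1}$. In weight $\nu$, rescale the basis and the form:
\[
\B^+=\{v^{\frac14(\nu,\nu)}b^*\},\qquad \langle x,x'\rangle=v^{-\frac12(\nu,\nu)}(x,x')_L .
\]
Let $\partial_i$ and $\partial_i'$ be the adjoints, for $\langle\cdot,\cdot\rangle$, of right and left multiplication by $E_i$. We carry $\B^+$, the form and these operators to $\U^-$ by $\omega$, and write $\B^-=\omega(\B^+)$.

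By \cite[1.2.13]{Lus93}, the maps $x\mapsto K_i\partial_i(x)$ and $x\mapsto\partial_i'(x)K_i'$ are derivations from $\U^+$ to $\hU$, and $\partial_iE_j=\partial_i'E_j=\delta_{ij}(1-v^{-2})$. So for $x\in\U^+$ and $y\in\U^-$,
\begin{equation}\label{eq:comm}
[F_i,x]=v\big(K_i\partial_i(x)-\partial_i'(x)K_i'\big),\qquad
[E_i,y]=v\big(K_i'\partial_i(y)-\partial_i'(y)K_i\big).
\end{equation}
We call a basis \emph{almost orthonormal} if $\langle b,b'\rangle\in\delta_{b,b'}+v^{-1}\Z[[v^{-1}]]$ for all its elements $b,b'$.

\begin{proposition}[{\cite[14.2.3]{Lus93}, \cite{Lus90}, \cite[\S4]{Ki12}}]\label{prop:half}
\leavevmode
\begin{enumerate}
\item The basis $\B^+$ is almost orthonormal, and its elements are bar-invariant.
\item For a reduced word $(i_1,\dots,i_l)$ of the longest element $w_0$, the root vectors $T_{i_1}\cdots T_{i_{r-1}}(E_{i_r})$, $1\le r\le l$, lie in $\B^+$. They generate the $\cz$-span of $\B^+$ as a $\cz$-algebra.
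\end{enumerate}
\end{proposition}

\section{Quantum groups via quiver varieties}\label{sec:QV}

\subsection{NKS varieties as varieties of complexes}

Let $Q$ be an orientation of the Dynkin diagram, with simple representations $\mathtt S_i$ and indecomposable projectives $P_i$ over $\C$. A \emph{complex} is a tuple $z=(A,B,\eps,\eps')$ of representations $A,B$ of $Q$ and morphisms $\eps:B\to A$, $\eps':A\to B$ with $\eps\eps'=0$ and $\eps'\eps=0$. For $\bw=(a,b)\in\N^\I\times\N^\I$, let $X_\bw$ be the affine variety of complexes on fixed spaces of dimension vectors $a$ and $b$.

Let $\mcr$ be the category of indecomposable complexes of projectives. It has finitely many isomorphism classes. For $P\in\mcr$, the $\Z/2$-graded complex of vector spaces $\Hom^\bullet(P,z)$ has as even cycles the chain maps $\Hom(P,z)$, and as even boundaries the null-homotopic maps $\Hom_0(P,z)$. Put
\[
\bv_z(P)=\dim\Hom_0(P,z),\qquad J_z=\Hom(-,z)/\Hom_0(-,z).
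\]

By \cite[Theorems 1.1 and 3.1]{SS16}, $\mcr$ is the regular Nakajima--Keller--Scherotzke (NKS) category of Qin's construction, and its contractible objects form the singular category $\cs$. The functor $z\mapsto\Hom(-,z)|_\cs$ identifies complexes with $\cs$-modules, and $X_\bw$ with the affine quiver variety $\cm_0(\bw)$. The right Kan extension of $z$ is $\Hom(-,z)$. Its intermediate extension is the submodule generated by the values on $\cs$, namely $\Hom_0(-,z)$. The stable $\mcr$-modules restricting to $z$ are the modules lying between these two. In this language the basic facts on NKS varieties read as follows.

\begin{proposition}[{\cite{Sch19}; see \cite[\S2]{SS16}}]\label{prop:NKS}
\leavevmode
\begin{enumerate}
\item The strata $\cm_0^{\rm reg}(\bv,\bw)$ of $X_\bw$ are the nonempty sets $\{z\mid \bv_z=\bv\}$. They are finite in number, locally closed, smooth and of pure dimension.
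\item The isomorphism class of the $\mcr$-module $J_z$ is constant on each stratum.
\item The moduli space $\cm(\bv,\bw)$ of stable $\mcr$-modules is smooth of pure dimension, and $\pi:\cm(\bv,\bw)\to X_\bw$ is proper. The points of $\pi^{-1}(z)$ are the submodules of $J_z$ of dimension vector $\bv-\bv_z$.
\end{enumerate}
\end{proposition}

\subsection{Quantum Grothendieck rings}

For a stratum $S\subset X_\bw$, let $\cl_S$ be the IC complex of its closure with constant coefficients. If $S$ is disconnected, this is the sum over its components. Let $\cc_\bw$ be the category of finite direct sums of shifts of the $\cl_S$. Its split Grothendieck group is free over $\Z[v^{\pm1}]$, where $v^{-1}$ acts as $[1]$. Let $\bR_\bw$ be the space of $\Q(v^{\frac12})$-valued linear forms on this group, with basis $\{L_S\}$ dual to $\{\cl_S\}$.

For $\bw=\bw'+\bw''$, consider the diagram
\[
X_{\bw'}\times X_{\bw''}\xleftarrow{\ p\ }Y\xrightarrow{\ q\ }X_\bw .
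\]
Here $Y$ consists of the complexes preserving a fixed subspace of dimension $\bw''$, the map $q$ is the inclusion, and $p$ records the quotient and the subcomplex. Each fibre $Z(z',z'')=p^{-1}(z',z'')$ is a vector space with origin $z'\oplus z''$. Let $\chi$ be the antisymmetrized Euler form of the disjoint union $Q\sqcup Q$. Note that $\chi((a,0),(0,b))=0$. Finally, put
\[
\kappa_i=(\mathtt S_i,\mathtt S_i,1,0),\qquad \kappa_i'=(\mathtt S_i,\mathtt S_i,0,1).
\]

\begin{theorem}[\cite{Qin}, using \cite{Na04,VV,HL15}]\label{thm:Qin}
\leavevmode
\begin{enumerate}
\item The self-dual complex $\pi(\bv,\bw)=\pi_!\C[\dim\cm(\bv,\bw)]$ lies in $\cc_\bw$. If the stratum $S=\cm_0^{\rm reg}(\bv,\bw)$ is nonempty, then $\pi(\bv,\bw)$ is the direct sum of $\cl_S$ and of shifts of IC complexes of strata with $\bv'<\bv$.
\item The functor $p_!q^*$ sends $\cl_S$ to a direct sum of shifts of complexes $\cl_{S'}\boxtimes\cl_{S''}$. It sends $\pi(\bv,\bw)$ to
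\[
\bigoplus_{\bv'+\bv''=\bv}\pi(\bv',\bw')\boxtimes\pi(\bv'',\bw'')\,[e((\bv',\bw'),(\bv'',\bw''))]
\]
for a skew-symmetric form $e$.
\item With the product $(fg)(\cf)=v^{\frac12\chi(\bw',\bw'')}(f\otimes g)(p_!q^*\cf)$, the space $\bigoplus_\bw\bR_\bw$ is isomorphic to $\hU$ as a graded algebra. The generators $E_i,F_i,K_i,K_i'$ correspond to the $L_S$ for the strata of $(\mathtt S_i,0,0,0)$, $(0,\mathtt S_i,0,0)$, $\kappa_i$, $\kappa_i'$.
\item The $L_S$ of degrees $(a,0)$ form $\B^+$, and those of degrees $(0,b)$ form $\B^-$.
\end{enumerate}
\end{theorem}

We identify the two algebras. The \emph{dual canonical basis} of $\hU$ is $\{L_S\}$, and that of $\tU$ is the set $\tB=\{k\diamond L_S\mid k\in\tK\}$. By (2), the structure constants of $\{L_S\}$ lie in $\N[v^{\pm\frac12}]$. Since $e$ and $\chi$ are skew-symmetric and $\pi(\bv,\bw)$ is self-dual, the antilinear map fixing every $L_S$ is an anti-automorphism. It fixes the generators, so $\ov{L_S}=L_S$.

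\begin{example}\label{ex:sl2}
The variety $X_{(\alpha_i,\alpha_i)}$ is the union of two lines $\{\eps\eps'=0\}\subset\C^2$. Its strata are the origin and the two punctured lines, and
\[
F_iE_i=L_{\{0\}}+vK_i+v^{-1}K_i',\qquad E_iF_i=L_{\{0\}}+v^{-1}K_i+vK_i' .
\]
This fixes our conventions. The literature varies in the order of the factors and in the choice of $v$ or $v^{-1}$; by Remark \ref{rem:sym}, these choices do not affect the basis.
\end{example}

\section{Double canonical basis}\label{sec:double}

\subsection{Berenstein--Greenstein's constructions}

Let $\bA^+$ be the span of $\K^+\U^-\U^+$, and let $\bA^-$ be the span of $\K^-\U^+\U^-$. The triangular decompositions give
\begin{equation}\label{eq:tri}
\hU=\bigoplus_{\beta\in\N^\I}K'_\beta\bA^+=\bigoplus_{\alpha\in\N^\I}K_\alpha\bA^- .
\end{equation}
Let $\iota_\pm$ be the projection onto the summand $\bA^\pm$. These maps factor through the Heisenberg algebras $\ch^+=\hU/\langle K_i'\rangle$ and $\ch^-=\hU/\langle K_i\rangle$, and we use the same symbols for the induced embeddings $\iota_\pm:\ch^\pm\to\hU$.

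By \cite[Theorems 1.3 and 1.5]{BG17}, for $b_\pm\in\B^\pm$ there are unique bar-invariant elements $b_-\circ b_+\in\ch^+$ and $b_-\bullet b_+\in\hU$ such that
\begin{align}
b_-\circ b_+&\in b_-b_++\sum_{k\in\K^+\setminus\{1\}}v\Z[v]\;k\diamond(b_-'b_+'),\label{eq:circ}\\
b_-\bullet b_+&\in\iota_+(b_-\circ b_+)+\sum_{k\in\hK\setminus\K^+}v^{-1}\Z[v^{-1}]\;k\diamond\iota_+(b_-'\circ b_+').\label{eq:bullet}
\end{align}
The sums also run over $b'_\pm\in\B^\pm$, and all terms have the same degree. The elements $k\diamond(b_-\bullet b_+)$, with $k\in\hK$ or $k\in\tK$, form the \emph{positive double canonical basis} of $\hU$ or $\tU$. Exchanging the labels $+$ and $-$ defines $b_+\circ b_-\in\ch^-$, $b_+\bullet b_-\in\hU$ and the \emph{negative double canonical basis}.

For $x\in\U^+$ and $y\in\U^-$, define the \emph{normally ordered product}
\[
N(x,y)=\iota_+(xy).
\]
By \eqref{eq:tri}, the map $k\otimes x\otimes y\mapsto k\diamond N(x,y)$ is a linear isomorphism from $\Q(v^{\frac12})[\hK]\otimes\U^+\otimes\U^-$ to $\hU$. The bar-involution reverses the products in \eqref{eq:circ} and turns $v\Z[v]$ into $v^{-1}\Z[v^{-1}]$. Applying it to \eqref{eq:circ} and substituting in \eqref{eq:bullet}, we get
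\begin{equation}\label{eq:onestep}
b_-\bullet b_+\in N(b_+,b_-)+\sum_{k\in\hK\setminus\{1\}}v^{-1}\Z[v^{-1}]\;k\diamond N(b_+',b_-').
\end{equation}
The same holds for $b_+\bullet b_-$, with $\iota_-(yx)$ in place of $N(x,y)$.

\subsection{Stalks of IC sheaves}

\begin{lemma}\label{lem:const}
The cohomology sheaves of any $\cf\in\cc_\bw$ are constant on each component of each stratum, and their ranks depend only on the stratum.
\end{lemma}

\begin{proof}
Let $S$ be a stratum and $z_0\in S$. The differentials of $\Hom^\bullet(P,z)$ have ranks $\bv_z(P)$ and $\bv_z(P[1])$, so the modules $J_z$ form a vector bundle on $S$. They are all isomorphic, so the spaces $\Hom_\mcr(J_{z_0},J_z)$ form a vector bundle too. A local section through the identity trivializes the family $J_z$ on a Zariski neighbourhood $V$ of $z_0$.

By Proposition \ref{prop:NKS}(3), we obtain a bijective morphism over $V$ from $V\times\mathrm{Gr}_{\bv-\bv_{z_0}}(J_{z_0})$ to $\pi^{-1}(V)$. It is proper, hence a homeomorphism. Thus the cohomology sheaves of $\pi(\bv,\bw)|_S$ are Zariski locally constant, with ranks independent of $z_0$. They are therefore constant on the components of the smooth variety $S$. Both properties pass to the IC complexes by Theorem \ref{thm:Qin}(1) and induction on $\bv$.
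\end{proof}

For $z$ in a stratum $S\subset X_\bw$, define $s_z,m_S\in\bR_\bw$ by
\[
s_z(\cf)=\sum_j\dim\ch^j(\cf)_z\,v^j,\qquad m_S=v^{\dim S}s_z .
\]
By Lemma \ref{lem:const} they depend only on $S$. The support condition for IC complexes says that
\begin{equation}\label{eq:IC}
m_S\in L_S+\sum_{\dim S'>\dim S}v^{-1}\Z[v^{-1}]\,L_{S'} .
\end{equation}
So the $m_S$ form a basis of $\hU$, and $m_S$ has coefficient $1$ in $\ov{m_S}$. Base change gives
\begin{equation}\label{eq:product}
(s_{z'}s_{z''})(\cf)=v^{\frac12\chi(\bw',\bw'')}\sum_j\dim H^j_c\big(Z(z',z''),\cf\big)\,v^j .
\end{equation}

The \emph{rank} of a complex $z$ is the pair of dimension vectors of $\im\eps$ and $\im\eps'$. For $P=(P_i,0,0,0)$ and $P=(0,P_i,0,0)$, the space $\Hom_0(P,z)$ is $(\im\eps)_i$ and $(\im\eps')_i$ respectively. So the rank is constant on strata, and
\begin{equation}\label{eq:rank}
\hU=\bigoplus_{\alpha,\beta\in\N^\I}\bR^{\alpha,\beta},\qquad
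\bR^{\alpha,\beta}=\operatorname{span}\{m_S\mid S\text{ has rank }(\alpha,\beta)\}.
\end{equation}

\begin{lemma}\label{lem:K}
Let $z\in S$, and let $S^\sharp$ be the stratum of $\kappa_i\oplus z$. Then $K_i\diamond m_S=m_{S^\sharp}$. The same holds for $K_i'$ and $\kappa_i'$. In particular, $K_\alpha K'_\beta\bR^{\alpha',\beta'}\subset\bR^{\alpha+\alpha',\beta+\beta'}$.
\end{lemma}

\begin{proof}
A point $u\in Z(\kappa_i,z)$ is an extension $0\to z\to u\to\kappa_i\to0$. The functor $\Hom^\bullet(P,-)$ is exact, and $\Hom^\bullet(P,\kappa_i)$ is acyclic, so the resulting sequence of complexes of vector spaces splits. Hence $\bv_u=\bv_z+\bv_{\kappa_i}$. It follows that $S\mapsto S^\sharp$ is well defined and injective, and that the vector space $Z(\kappa_i,z)$ lies in $S^\sharp$.

By Lemma \ref{lem:const}, the compactly supported cohomology of $\cf$ on this vector space is a shift of the stalk at the origin. Since $K_i=vs_{\kappa_i}$ by \eqref{eq:IC}, formula \eqref{eq:product} gives $K_i\diamond m_S=v^{c}m_{S^\sharp}$ for some $c=c(S)\in\frac12\Z$. Comparing the coefficients of $m_{S^\sharp}$ in $\ov{K_i\diamond m_S}=K_i\diamond\ov{m_S}$, we get $v^{-c}=v^c$, so $c=0$.
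\end{proof}

The closed subsets $X^+=\{\eps'=0\}$ and $X^-=\{\eps=0\}$ of $X_\bw$ are unions of strata. Let $\cf^\pm$ be the restriction of $\cf$ to $X^\pm$, extended by zero.

We use the contraction principle in the following form \cite[Theorem 2]{Bra03}. Suppose that $\C^*$ acts on an affine variety and that every orbit has a limit at $0$. Then the IC complex of a stable closed subvariety restricts, on the fixed locus, to a direct sum of shifts of simple perverse sheaves. (The restriction equals the direct image under the limit map, so it is pure.)

\begin{lemma}\label{lem:res}
If $\cf\in\cc_\bw$, then $\cf^\pm\in\cc_\bw$.
\end{lemma}

\begin{proof}
By symmetry we treat $\cf^+$. Rescaling $\eps'$ is an action of $\C^*$ on the category of complexes, and it preserves null-homotopic maps. It fixes each of the finitely many isomorphism classes in $\mcr$, because $\C^*$ is divisible. So it preserves $\bv_z$, and hence the strata. It contracts $X_\bw$ onto $X^+$, so $\cf^+$ is a direct sum of shifts of simple perverse sheaves.

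By Lemma \ref{lem:const}, each summand has constant cohomology sheaves on the components of strata. It is therefore a shift of $\IC(C)$, with constant coefficients, for such a component $C$. The multiplicities are determined from the ranks of the stalks by descending induction on $\dim C$. So they agree for all components of one stratum.
\end{proof}

\subsection{Coincidence with dual canonical basis}

For representations $A$ and $B$ of $Q$, write $s_A\in\U^+$ and $s_B\in\U^-$ for the stalk functionals at $(A,0,0,0)$ and $(0,B,0,0)$. Write $A\oplus B$ for the complex $(A,B,0,0)$.

\begin{proposition}\label{prop:key}
We have $s_{A\oplus B}=\iota_+(s_As_B)=\iota_-(s_Bs_A)$. Consequently
\begin{equation}\label{eq:sym}
N(x,y)=\iota_+(xy)=\iota_-(yx)\qquad(x\in\U^+,\ y\in\U^-).
\end{equation}
\end{proposition}

\begin{proof}
Put $f=s_Bs_A-s_{A\oplus B}$. The vector space that computes $s_Bs_A$ in \eqref{eq:product} consists of the complexes $(A,B,\eps,0)$, and the twist $\chi$ vanishes. This space lies in $X^+$ and meets $X^-$ only in $A\oplus B$. Hence $f(\cf)=f(\cf^+)$ and $f(\cf^-)=0$; both equations make sense by Lemma \ref{lem:res}.

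Now $m_S(\cf^\pm)$ equals $m_S(\cf)$ if $S\subset X^\pm$, and is zero otherwise. So $f$ is a combination of the $m_S$ with $S\subset X^+\setminus X^-$. Together with the symmetric statement, this gives
\begin{equation}\label{eq:two}
s_Bs_A\in s_{A\oplus B}+\bigoplus_{\alpha\ne0}\bR^{\alpha,0},\qquad
s_As_B\in s_{A\oplus B}+\bigoplus_{\beta\ne0}\bR^{0,\beta}.
\end{equation}
The $s_A$ span $\U^+$ and the $s_B$ span $\U^-$. So the first formula and Lemma \ref{lem:K} show that
\[
K'_\beta\bA^+\subset\bigoplus_\alpha\bR^{\alpha,\beta}\qquad\text{for all }\beta .
\]
By \eqref{eq:tri} and \eqref{eq:rank}, the direct sum over $\beta$ of either side is $\hU$. All these inclusions are therefore equalities, and $\iota_+$ is the projection onto $\bigoplus_\alpha\bR^{\alpha,0}$ in \eqref{eq:rank}. The second formula in \eqref{eq:two} now gives $\iota_+(s_As_B)=s_{A\oplus B}$. The proof for $\iota_-$ is symmetric.
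\end{proof}

\begin{theorem}\label{thm:coincide}
We have $b_-\bullet b_+=b_+\bullet b_-$ for all $b_\pm\in\B^\pm$. The double canonical basis of $\hU$ is $\{L_S\}$, and that of $\tU$ is $\tB$. Their structure constants lie in $\N[v^{\frac12},v^{-\frac12}]$.
\end{theorem}

\begin{proof}
Two points lie in one stratum exactly when their stalk functionals agree. Also $s_{A\oplus B}=N(s_A,s_B)$, and $N$ is injective on $\U^+\otimes\U^-$. So for strata $S_+\subset X_{(a,0)}$ and $S_-\subset X_{(0,b)}$, the product $S_+\times S_-$ is a stratum of $X_{(a,b)}$, and
\[
m_{S_+\times S_-}=N(m_{S_+},m_{S_-}).
\]
By Lemma \ref{lem:K}, the basis $\{k\diamond N(m_{S_+},m_{S_-})\mid k\in\hK\}$ of $\hU$ is contained in the basis $\{m_S\}$. Hence the two are equal.

Let $\mathscr L$ be the $\Z[v^{-1}]$-span of the $L_S$. By \eqref{eq:IC}, it is also the span of the $m_S$. Take $b_\pm=L_{S_\pm}$ and $k\in\hK$, and define $S$ by $m_S=k\diamond N(m_{S_+},m_{S_-})$. Applying \eqref{eq:IC} to $S_+$, $S_-$ and $S$, we get
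\[
k\diamond N(b_+,b_-)\equiv m_S\equiv L_S\pmod{v^{-1}\mathscr L}.
\]
In particular all such elements lie in $\mathscr L$, and \eqref{eq:onestep} gives $k\diamond(b_-\bullet b_+)-L_S\in v^{-1}\mathscr L$. This difference is bar-invariant, as is every $L_{S'}$, so it is zero. By \eqref{eq:sym}, the same argument applies to $b_+\bullet b_-$.

The statement for $\tU$ follows by applying the action of $\tK$. Positivity follows from Theorem \ref{thm:Qin}(2) and \eqref{eq:diamond}.
\end{proof}

\begin{remark}\label{rem:sym}
By \eqref{eq:bullet}, the image of $b_-\bullet b_+$ in $\ch^+$ is $b_-\circ b_+$. So the double canonical basis of $\ch^+$ is the image of $\{L_S\mid S\subset X^+\}$, and likewise for $\ch^-$.

Let $*$ be the linear anti-involution that fixes $E_i,F_i$ and exchanges $K_i$ with $K_i'$. It preserves $\B^\pm$ \cite[14.4.3]{Lus93}. Both $*$ and $\omega$ turn \eqref{eq:circ}--\eqref{eq:bullet} into the conditions for the negative basis, so both preserve $\tB$. Reversing the factors in Qin's construction, or inverting $v$, only composes the isomorphism with $*$ or with $u\mapsto\ov u^{\,*}$.
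\end{remark}

\section{Braid group invariance}\label{sec:braid}

\subsection{An invariant bilinear form}

For $u\in\tU$ of degree $(a,b)$, put
\[
\rho(u)=K_{-b}K'_{-a}\diamond\omega(u).
\]
The exponent in \eqref{eq:diamond} vanishes for two elements of this form, so $\rho$ is multiplicative. We have
\[
\rho(k)=k^{-1}\ \ (k\in\tK),\qquad \rho(F_i)=v^{-1}E_iK_i^{-1},\qquad \rho^2(u)=K_{-|u|}K'_{|u|}\diamond u .
\]
Thus $\rho$ is an automorphism. It commutes with $\omega$, and with $T_i$ by the properties of $T_i$ listed in Section \ref{sec:QG}.

Define a symmetric bilinear form on $\tU$ by
\begin{equation}\label{eq:form}
\big\langle k\diamond N(x,y),\,k'\diamond N(x',y')\big\rangle=\delta_{k,k'}\langle x,x'\rangle\langle y,y'\rangle\qquad(k,k'\in\tK).
\end{equation}
Distinct weight spaces are orthogonal. So \eqref{eq:form} remains true when one $\diamond$ is replaced by left multiplication and the other by right multiplication. By \eqref{eq:sym} we have $\omega N(x,y)=N(\omega y,\omega x)$, so $\omega$ is an isometry. By \eqref{eq:onestep} and Proposition \ref{prop:half}(1), the basis $\tB$ is almost orthonormal.

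\begin{lemma}\label{lem:adj}
For all $g,u,u'\in\tU$ we have $\langle gu,u'\rangle=\langle u,u'\rho(g)\rangle$.
\end{lemma}

\begin{proof}
The elements $g$ with this property form an $\omega$-stable subalgebra, which contains $\tK$ by \eqref{eq:form}. It remains to treat $g=F_i$. The projection $\iota_+$ commutes with left multiplication by $F_i$, with right multiplication by $E_i$, and with both multiplications by $K_i$. Reducing \eqref{eq:comm} modulo $K_i'$, we get
\begin{align*}
F_iN(x,y)&=N(x,F_iy)+vK_iN(\partial_ix,y),\\
N(x',y')\rho(F_i)&=N(x',\partial_i'y')+v^{-1}N(x'E_i,y')K_i^{-1}.
\end{align*}
Take $u=N(x,y)k$, and take $u'=k'N(x',y')$ of weight $\mu$. Move $K_i$ to the right in the first line and $K_i^{-1}$ to the left in the second. We find
\begin{align*}
\langle F_iu,u'\rangle&=\delta_{k,k'}\langle x,x'\rangle\langle F_iy,y'\rangle+v^{1+(\alpha_i,\mu)}\delta_{K_ik,k'}\langle\partial_ix,x'\rangle\langle y,y'\rangle,\\
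\langle u,u'\rho(F_i)\rangle&=\delta_{k,k'}\langle x,x'\rangle\langle y,\partial_i'y'\rangle+v^{-1+(\alpha_i,\mu+\alpha_i)}\delta_{K_ik,k'}\langle x,x'E_i\rangle\langle y,y'\rangle .
\end{align*}
These agree by the definition of $\partial_i$ and $\partial_i'$.
\end{proof}

\begin{proposition}\label{prop:isometry}
Each $T_i$ is an isometry of $\langle\cdot,\cdot\rangle$.
\end{proposition}

\begin{proof}
Put $\tau(u)=\langle1,u\rangle$. Lemma \ref{lem:adj} gives $\langle g,u\rangle=\tau(u\rho(g))$. As $T_i$ commutes with $\rho$, it is enough to show that $\phi=\tau\circ T_i-\tau$ vanishes.

The symmetry of the form gives $\tau(u\rho(g))=\tau(g\rho(u))$. Applying this twice, we see that $\tau$ is a twisted trace:
\[
\tau(uu')=\tau(u'\rho^2(u)).
\]
The same identity then holds for $\phi$. Moreover, $\phi$ vanishes on $\tK$ and on elements of nonzero weight. For fixed $u$, \eqref{eq:form} shows that $\phi(uk)=0$ for all but finitely many $k\in\tK$.

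We prove $\phi(xyk)=0$, for $x\in\U^+$ of weight $\nu$ and $y\in\U^-$ of weight $-\nu$, by induction on the height of $\nu$. The case $\nu=0$ is done. Let $\nu\ne0$ and put $h=K_{-\nu}K'_\nu$. For some $c\in\frac12\Z$,
\[
\phi(xyk)=\phi\big(yk\,(h\diamond x)\big)=v^c\phi(yxkh)=v^c\phi(xykh).
\]
The last step uses the induction hypothesis, since $yx-xy$ is a combination of terms $x'y'k'$ with $|x'|<\nu$. Iterating, $\phi(xyk)$ is a multiple of $\phi(xykh^n)$ for every $n\ge0$. The latter is zero for large $n$.
\end{proof}

\subsection{Invariance of the basis}

\begin{theorem}\label{thm:braid}
We have $T_i(\tB)=\tB$ for every $i\in\I$.
\end{theorem}

\begin{proof}
Let $\tU_\cz$ be the $\cz$-span of $\tB$. It is a subalgebra by Theorem \ref{thm:coincide}. Since \eqref{eq:circ} and \eqref{eq:bullet} are unitriangular, it is also spanned by the products $kb_-b_+$ with $k\in\tK$ and $b_\pm\in\B^\pm$.

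Choose a reduced word $(i,i_2,\dots,i_l)$ of $w_0$, and complete $(i_2,\dots,i_l)$ to a second reduced word $(i_2,\dots,i_l,i_{l+1})$ of $w_0$. Let $G$ consist of the root vectors of the second word, their images under $\omega$, and the elements of $\tK$. By Proposition \ref{prop:half}(2), $G$ lies in $\tB$ and generates the $\cz$-algebra $\tU_\cz$. The last root vector has weight $\alpha_i$, so it equals $E_i$, and $T_i(E_i)=K_i'^{-1}\diamond F_i$. The other root vectors are sent by $T_i$ to root vectors of the first word. As $T_i$ commutes with $\omega$, we get $T_i(G)\subset\tB$. Hence $T_i(\tU_\cz)\subset\tU_\cz$.

Let $b\in\tB$ and write $T_i(b)=\sum_{b'}c_{b'}b'$. The coefficients $c_{b'}\in\cz$ are bar-invariant. Let $v^d$ be the highest power of $v$ occurring in them, and let $n_{b'}\in\Z$ be its coefficient in $c_{b'}$. Since $\tB$ is almost orthonormal, $\langle T_ib,T_ib\rangle$ has leading term $v^{2d}\sum n_{b'}^2$. By Proposition \ref{prop:isometry}, this leading term is $1$. So $d=0$ and $\sum n_{b'}^2=1$, and bar-invariance gives $T_i(b)\in\pm\tB$.

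Finally, $b$ occurs in the expansion of some product $g$ of elements of $G$. Both $g$ and $T_i(g)$ are products of elements of $\tB$, so their coefficients lie in $\N[v^{\pm\frac12}]$. Distinct basis elements are sent by $T_i$ to linearly independent elements of $\pm\tB$, so no cancellation occurs in $T_i(g)$. The sign of $T_i(b)$ is therefore positive. Thus $T_i(\tB)$ is a basis contained in $\tB$, and the two are equal.
\end{proof}

\begin{thebibliography}{CLPRW26}

\bibitem[BG17]{BG17} A. Berenstein and J. Greenstein, \emph{Double canonical bases}, Adv. Math. \textbf{316} (2017), 381--468.

\bibitem[Bra03]{Bra03} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003), 209--216.

\bibitem[Br13]{Br13} T. Bridgeland, \emph{Quantum groups via Hall algebras of complexes}, Ann. of Math. \textbf{177} (2013), 739--759.

\bibitem[CLPRW26]{CLPRW} J. Chen, M. Lu, X. Pan, S. Ruan and W. Wang, \emph{iQuantum groups and iHopf algebras II: dual canonical bases}, arXiv:2601.00524.

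\bibitem[Ga26]{Ga26} D. Gaiotto, \emph{$K_{\mathfrak q}$-algebras}, arXiv:2609.38702.

\bibitem[GT24]{GT24} D. Gaiotto and J. Teschner, \emph{Schur quantization and complex Chern--Simons theory}, arXiv:2406.09171.

\bibitem[HL15]{HL15} D. Hernandez and B. Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015), 77--126.

\bibitem[Ka91]{Ka91} M. Kashiwara, \emph{On crystal bases of the $Q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[Ki12]{Ki12} Y. Kimura, \emph{Quantum unipotent subgroup and dual canonical basis}, Kyoto J. Math. \textbf{52} (2012), 277--331.

\bibitem[LP25]{LP25} M. Lu and X. Pan, \emph{Dual canonical bases of quantum groups and $\imath$quantum groups I: Hall algebras}, arXiv:2504.19073.

\bibitem[LP26a]{LP26} M. Lu and X. Pan, \emph{Dual canonical bases of quantum groups and $\imath$quantum groups II: geometry}, arXiv:2603.01350.

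\bibitem[LP26b]{LP} M. Lu and X. Pan, \emph{Dual and double canonical bases of quantum groups}, arXiv preprint, March 2026.

\bibitem[Lus90]{Lus90} G. Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990), 447--498.

\bibitem[Lus93]{Lus93} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, Boston, 1993.

\bibitem[Na04]{Na04} H. Nakajima, \emph{Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras}, Ann. of Math. \textbf{160} (2004), 1057--1097.

\bibitem[Q16]{Qin} F. Qin, \emph{Quantum groups via cyclic quiver varieties I}, Compos. Math. \textbf{152} (2016), 299--326.

\bibitem[Rin90]{Rin90} C. M. Ringel, \emph{Hall algebras and quantum groups}, Invent. Math. \textbf{101} (1990), 583--591.

\bibitem[Sch19]{Sch19} S. Scherotzke, \emph{Generalized quiver varieties and triangulated categories}, Math. Z. \textbf{292} (2019), 1453--1478.

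\bibitem[SS16]{SS16} S. Scherotzke and N. Sibilla, \emph{Quiver varieties and Hall algebras}, Proc. London Math. Soc. \textbf{112} (2016), 1002--1018.

\bibitem[VV03]{VV} M. Varagnolo and E. Vasserot, \emph{Perverse sheaves and quantum Grothendieck rings}, in: Studies in Memory of Issai Schur, Progr. Math. \textbf{210}, Birkh\"auser, Boston, 2003, 345--365.

\end{thebibliography}
\end{document}
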